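# Incremental PageRank with Optimal Dependence on the Reset Probability

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine, up to logarithmic factors, the work needed to maintain PageRank when the $m$ edges of an arbitrary directed graph on $n$ nodes arrive in random order. For reset probability $\epsilon$ and relative error $\delta$ at every node, the method of Bahmani, Chowdhury and Goel needs $\widetilde O(n/(\delta^2\epsilon^2))$ total update work. We reduce this to $\widetilde O(n/(\delta^2\epsilon^{3/2}))$, and we prove a matching lower bound on the number of edges that any algorithm must read.

The algorithm rests on a stability theorem: over the whole arrival sequence, the PageRank vector travels an expected $\ell_1$ distance of only $\widetilde O(\epsilon^{-1/2})$. This bound is also tight.

## 1. INTRODUCTION

The Monte Carlo method estimates PageRank from $R$ random walks per node, each of mean length $1/\epsilon$. Bahmani, Chowdhury and Goel [3] showed that under random edge arrivals these walks can be kept current with $O(nR\ln m/\epsilon^2)$ expected work. One factor $1/\epsilon$ counts how often a walk is disturbed, and the other is the cost of redrawing it.

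A natural way to save on the second factor is to build the walks out of short reusable pieces. The difficulty is that the number of pieces needed at a node follows its PageRank, so whenever PageRank moves, pieces must be drawn in new places. We show that PageRank moves little enough for this approach to succeed, and that the resulting cost is optimal.

### 1.1 Background

Graphs are directed and have no parallel edges, $n\ge2$, and $0<\epsilon\le 1/2$. Let $d_u$ be the outdegree of $u$. Let $P$ be the transition matrix that follows a uniform outgoing edge, and stays in place if there is none. Put
$$Q=(1-\epsilon)P,\qquad \Gamma=(I-Q)^{-1},\qquad \mu=\mathbf 1\Gamma .$$
The PageRank vector is $\pi=\epsilon\mu/n$. Each row of $\Gamma$ sums to $1/\epsilon$, each $\mu_v\ge1$, and $\sum_v\mu_v=n/\epsilon$. If nodes without outgoing edges should instead jump uniformly, multiply their scores by $\epsilon$ and renormalize.

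An adversary picks the graph, and its edges $e_t=(u_t,v_t)$, $1\le t\le m$, arrive in uniformly random order. The first $t$ edges form $G_t$, and a superscript $t$ refers to this graph.

As in [3], we count the work done beyond storing each edge and making one constant-time random test on counters kept at its tail. Counting these too adds $O(m)$. The notation $\widetilde O$ hides a fixed power of $\ln(n/(\epsilon\delta))$, with $\delta$ omitted where it plays no role.

### 1.2 Our Results

We maintain a $(1\pm\delta)$-approximation to the PageRank of every node at all times, with high probability, using expected total work
$$\widetilde O\!\left(\frac{n}{\delta^2\epsilon^{3/2}}\right)$$
(Theorem 7). In the notation of [3], where $R=\widetilde\Theta(\delta^{-2})$, this replaces $nR/\epsilon^2$ by $nR/\epsilon^{3/2}$ under the same hypotheses.

The main step is the bound $E\sum_t\|\pi^t-\pi^{t-1}\|_1=\widetilde O(\epsilon^{-1/2})$ (Theorem 6). Counting disturbed walks gives only $O(\epsilon^{-1}\ln m)$.

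We then show that, once $n$ exceeds a fixed polynomial in $1/\epsilon$ and $1/\delta$, every algorithm must read $\Omega(n/(\delta^2\epsilon^{3/2}\ln n))$ edges (Theorem 11). So the exponents of $n$, $\epsilon$ and $\delta$ are all optimal in this cost model.

We do not optimize logarithmic factors, and for constant $\epsilon$ the bound of [3] has fewer of them. The lower bound counts edge reads, so it says nothing about a model in which reading the whole input is free.

### 1.3 Related Work

Monte Carlo estimation of PageRank was studied in [2, 8]. To our knowledge, the $\epsilon^{-2}$ dependence in [3] had not been improved. Later work on random arrivals treats personalized queries, by local push [19] or by stored walks [12]. Peng et al. [17] maintain walks under arbitrary updates in undirected graphs and in certain well-behaved directed graphs. In [3, 12, 17], a disturbed walk is redrawn to its end.

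The random order cannot be dropped. Lofgren [14] showed this for the algorithm of [3]. Jayaram et al. [13] proved that, in adversarial order, explicitly maintaining a constant-factor approximation needs $n^{1-o(1)}$ amortized time.

We borrow several ideas:

- Stitching walks from pieces of square-root length is due to Das Sarma et al. [5].
- Our counters use the stack representation of Diaconis and Fulton [6] and a least action principle [7]. We correct them in both directions, as in [10], and charge the corrections as in the push method [1].
- Square-root bounds are known for the influences of monotone decision trees [16] and for gradients of random walk distributions [4]. The easy case of Proposition 5 is of this type. The new difficulty comes from edges whose removal traps the walk.
- Lemma 8 uses the cyclic shift argument of Spitzer [18].

## 2. INCREMENTAL COMPUTATION OF PAGERANK

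### 2.1 Approximating PageRank

Let $\beta=\sqrt\epsilon$ and $c=1/(1+\beta)$. A *segment* is a $P$-walk that has $j\ge0$ steps with probability $\beta(1-\beta)^j$. Its expected visit counts are given by $\Gamma_\beta=(I-(1-\beta)P)^{-1}$, and the law of its endpoint by $M=\beta\Gamma_\beta$.

We have $I-Q=(1+\beta)\Gamma_\beta^{-1}-\beta I$. Multiplying by $\mu$ on the left and $c\Gamma_\beta$ on the right shows that
$$x:=R(\mathbf 1+\beta\mu)\qquad\text{satisfies}\qquad c\,x\Gamma_\beta=R\mu,\qquad x=R\mathbf 1+c\,xM. \tag{1}$$
The first identity says that $x_v$ segments from each node $v$ estimate PageRank. The second lets us find $x$ from the segments themselves.

Give every node an infinite list of independent segments starting there. For a vector $k$ of nonnegative integers, call the first $k_u$ segments of each node $u$ *used*, and define
$$b_v(k)=R+c\cdot\#\{\text{used segments ending at }v\}-k_v .$$
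Call $k$ *balanced* if $|b_v(k)|<1$ for all $v$. For another such vector $N$, call the first $N_u$ segments of each node $u$ *active*, and put
$$\widetilde\pi_z=\frac{c\,\epsilon}{nR}\cdot\#\{\text{visits of active segments to }z\}.$$

**THEOREM 1.** *Let $\eta\le1/8$ and $R\ge4/\eta$. With probability $1-O(ne^{-\Omega(\eta^2R)})$, the following holds. For every balanced $k$, every $N$ with $k\le N\le(1+4\eta)k$, and every $z$,*
$$|k_z-x_z|\le\eta x_z\qquad\text{and}\qquad|\widetilde\pi_z-\pi_z|\le8\eta\,\pi_z .$$

The proof is in Appendix A. From now on $0<\delta\le 1$, $\eta=\delta/8$, and $R=\lceil C\delta^{-2}\ln(n/(\epsilon\delta))\rceil$ for a large constant $C$.

### 2.2 Updating the Approximations

To *refresh* a segment from time $s$ to time $t$, scan its steps in order. Keep a step leaving $u$ with probability $d^s_u/d^t_u$, where $0/0=1$. Replace the first step not kept by a uniform edge among those that arrived at its tail during $(s,t]$. Then redraw the later steps in $G_t$, preserving the length. With adjacency lists in arrival order and the old degrees stored in the segment, this takes time linear in the length.

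**LEMMA 2.** *Refreshing turns a random segment of $G_s$ into a random segment of $G_t$. Refreshing from $r$ to $s$ and then from $s$ to $t$ has the same transition law as refreshing from $r$ to $t$.*

PROOF. Both claims follow by induction on the length. Let $u$ be the first node. If $d_u^t=0$, the first step is always kept and the induction hypothesis applies. So assume $d^t_u>0$.

For the first claim, each edge at $u$ becomes the first step with probability $1/d_u^t$. The remainder is either refreshed or drawn anew.

For the second claim, the first step survives both refreshes with probability $d_u^r/d_u^t$, and then the remainder undergoes both. Each edge that arrived during $(r,t]$ replaces it with probability $1/d^t_u$. In that case the remainder is a fresh walk in $G_t$, by the first claim. □

The algorithm keeps the active segments current, together with the balances and visit counts. Inactive segments stay in memory untouched. A segment is refreshed when it becomes active, or drawn if it is new. We initialize by running steps 2 and 3 below from $k=N=0$.

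**Algorithm 1** (arrival of $e_t$).

1. Refresh the active segments from $t-1$ to $t$. That is, select each of their steps leaving $u_t$ with probability $1/d^t_{u_t}$, and reroute each segment at its first selected step.
2. While some $b_v\le-1$, decrease $k_v$ by one. After that, while some $b_v\ge1$, increase $k_v$ by one, raising $N_v$ to $k_v$ if necessary.
3. For each $v$ whose counter changed, replace $N_v$ by $\min(N_v,\lfloor(1+4\eta)k_v\rfloor)$.

The active steps leaving each node are kept in an array and selected by geometric skips. If none is selected, the update ends after this constant-time test.

Each operation in step 2 lowers $\sum_v|b_v|$ by at least $1-c\ge\beta/2$, so the step terminates. Increments never push a balance down to $-1$, so the resulting $k$ is balanced. Steps 2 and 3 together move $N_v$ monotonically to the nearest integer in $[k_v,(1+4\eta)k_v]$.

For the analysis, fix the arrival order and imagine that every segment of every list is refreshed after every arrival. The segments then form independent Markov chains. By Lemma 2, the algorithm simulates exactly the states of these chains that it looks at. Hence Theorem 1 applies at every time.

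Let $\mathcal G$ be the event that the conclusion of Theorem 1 holds at all times, and that the first $2R(1+n/\beta)$ segments of every list have length at most $T=C\beta^{-1}\ln(n/(\epsilon\delta))$. On $\mathcal G$ we always have $N\le2x$, so no later or longer segment is needed. The algorithm stops and reports failure if one is. Its work is therefore always at most a fixed polynomial in $n/(\epsilon\delta)$. For large $C$, the complement of $\mathcal G$ contributes $O(1)$ to the expected work.

**PROPOSITION 3.** *For every arrival order, the expected work is*
$$\widetilde O\Big(\frac{nR}{\epsilon}+\frac R{\sqrt\epsilon}\sum_t\frac{\mu^{t-1}_{u_t}}{d^t_{u_t}}+R\sum_t\|\mu^t-\mu^{t-1}\|_1\Big).$$

PROOF. On $\mathcal G$, the segments active before time $t$ are among the first $2x_v^{t-1}$ of each list. By (1), the expected number of selected steps among those is at most $4R\mu^{t-1}_{u_t}/d^t_{u_t}$. Each costs $O(T)$ in step 1. It also raises $\sum|b_v|$ by at most 2, which accounts for $O(1/\beta)$ operations in step 2. The initial imbalance is $nR$.

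It remains to count activations and deactivations, each of which costs $O(T)$. Fix $v$ and let $\xi^t=(1+\eta)x_v^t+1$. Let $y^t$ be an integer sequence that is set to the integer nearest to $\xi^t$ at time 0, and again whenever it is more than 1 away from $\xi^t$. Between two such times $\xi$ moves by at least $1/2$, so the total variation of $y$ is at most three times that of $\xi$. On $\mathcal G$,
$$k_v^t\le y^t\le(1+\eta)x_v^t+2\le(1+4\eta)(1-\eta)x_v^t\le(1+4\eta)k_v^t .$$
Hence $N_v^t$ lies between $N_v^{t-1}$ and $y^t$, which gives
$$|N_v^t-N_v^{t-1}|\le|N_v^{t-1}-y^{t-1}|-|N_v^t-y^t|+|y^t-y^{t-1}| .$$
Summing over $t$ and $v$, the number of activations and deactivations is
$$O\Big(\|x^0\|_1+\sum_t\|x^t-x^{t-1}\|_1\Big)=O\Big(\frac{nR}\beta+R\beta\sum_t\|\mu^t-\mu^{t-1}\|_1\Big).\qquad\square$$

To bound the two sums, we use a killed walk $X_0,X_1,\dots$. At each step it picks an outgoing edge. It then follows the edge with probability $1-\epsilon$, and otherwise moves to an absorbing state $\dagger$. A node without outgoing edges acts as if it had a loop. Define
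$$q(y,u)=\Pr\nolimits_y[X_i\ne u\text{ for all }i\ge0],\qquad A_u=E_u\,q(X_1,u)=1/\Gamma(u,u)\ge\epsilon .$$
Then $\mu_u=\nu_u/A_u$, where $\nu_u=\sum_{y\in V}(1-q(y,u))$.

For an edge $e=(u,v)$, let $a_e=\epsilon+(1-\epsilon)q(v,u)$. Thus $A_u$ is the average of $a_e$ over the edges leaving $u$. *Neither $a_e$ nor $\nu_u$ depends on which edges leave $u$.* Put
$$\theta_e=1-\frac{a_e}{d_uA_u},$$
and call $e$ *pivotal* if $\theta_e<1/2$. Each node has at most one pivotal outgoing edge.

A superscript $-e$ refers to the graph without $e$. If $d_u\ge2$, then
$$A_u^{-e}=\frac{d_u}{d_u-1}\,\theta_eA_u,\qquad \mu_u^{-e}=\frac{d_u-1}{d_u}\cdot\frac{\mu_u}{\theta_e}. \tag{2}$$
Finally, let
$$B(G)=\sum_{e=(u,v)\text{ pivotal}}\mu_u^{-e}.$$

**LEMMA 4.** *In random order, $\sum_tE[B(G_t)]/t=O(\frac n\epsilon\ln^2n)$.*

PROOF. Given $G_t$, the edge $e_t$ is uniform among its edges. So the $t$-th term equals $E[\mu^{t-1}_{u_t};\,e_t\text{ is pivotal in }G_t]$. For $t=1$ this is at most $n/\epsilon$. Let $t\ge2$.

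In a subgraph of $G_m$, let $K_u$ count the absent edges leaving $u$ that would be pivotal if added. The $t$-th term is at most
$$\frac n\epsilon\cdot\frac{E\max_uK_u(G_{t-1})}{m-t+1}.$$

Suppose first that each edge is present independently with probability $p=(t-1)/m$. Condition on the edges not leaving $u$, and sort the potential edges leaving $u$ by decreasing $a_e$. An edge counted by $K_u$ precedes every present edge. Hence $\Pr[K_u\ge j]\le(1-p)^j$.

This random graph has exactly $t-1$ edges with probability at least $1/(m+1)$, and conditioned on that it is distributed as $G_{t-1}$. Therefore
$$\Pr[\max_uK_u(G_{t-1})\ge j]\le n(m+1)e^{-pj},$$
and $E\max_uK_u=O(p^{-1}\ln n)$. To finish, note that $\sum_{t\ge2}\frac m{(t-1)(m-t+1)}=O(\ln n)$. □

The next statement is deterministic. We prove it in Section 3.

**PROPOSITION 5.** *For every graph $G$,*
$$\sum_{e}\|\mu-\mu^{-e}\|_1=\widetilde O\Big(\frac1{\sqrt\epsilon}\Big(\frac n\epsilon+B(G)\Big)\Big).$$

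**THEOREM 6.** *In random order, $E\sum_t\|\pi^t-\pi^{t-1}\|_1=\widetilde O(\epsilon^{-1/2})$.*

PROOF. Given $G_t$, the expectation of $\|\mu^t-\mu^{t-1}\|_1$ is $1/t$ times the sum in Proposition 5 for $G_t$. Sum over $t$, apply Lemma 4, and multiply by $\epsilon/n$. □

**THEOREM 7.** *With high probability, Algorithm 1 maintains $|\widetilde\pi_z-\pi_z|\le\delta\pi_z$ for all nodes $z$ at all times. In random order, its expected total work is*
$$\widetilde O\big(nR/\epsilon^{3/2}\big)=\widetilde O\big(n/(\delta^2\epsilon^{3/2})\big).$$

PROOF. The estimates are accurate on $\mathcal G$. By Theorem 6, the second sum in Proposition 3 has expectation $\widetilde O(n\epsilon^{-3/2})$.

In the first sum, pivotal arrivals contribute $\widetilde O(n/\epsilon)$ by Lemma 4. For any other arrival, (2) gives $\mu^{t-1}_{u_t}\le2\mu^t_{u_t}$. As in [3], $\Pr[u_t=u\mid G_t]=d^t_u/t$, so $E[\mu^t_{u_t}/d^t_{u_t}]\le n/(\epsilon t)$. Thus the first sum has expectation $\widetilde O(n/\epsilon)$. □

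## 3. THE TOTAL INFLUENCE OF THE EDGES

If $e$ is pivotal, a walk that leaves its tail by another edge rarely escapes. Deleting $e$ amplifies these rare escapes by a factor $1/\theta_e$. We offset this by showing that escapes at different visits are nearly uncorrelated.

### 3.1 Counting Escapes

A *$\theta$-marking* of a node set $U$ marks some outgoing edges of each $u\in U$, in such a way that
$$E_u[q(X_1,u);W]\le\theta A_u .$$
Here $W$ is the event that the first edge picked is marked. We always assume $\epsilon\le\theta\le1$. By the strong Markov property, for $u\in U$ and $s>0$,
$$\Pr\nolimits_u[W,\text{ and a state }y\text{ with }q(y,u)\ge s\text{ is reached before returning to }u]\le\theta A_u/s. \tag{3}$$
The same property gives, for nodes $u,w,y$,
$$q(y,u)\le q(y,w)+q(w,u),\qquad A_u\le q(u,y)+q(y,u)\quad(y\ne u). \tag{4}$$

For $\kappa\in[1/2,1]$, define
$$D_u^\kappa=\{y\in V:\ q(y,u)<\kappa\,q(u,y)\},\qquad D_u=D_u^1\supseteq D_u^\kappa .$$
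Neither $u$ nor $\dagger$ lies in $D_u$, and $y\in D_u$ implies $u\notin D_y$.

For $w\in D_u$, let $\alpha(u,w)$ be the probability that the walk from $u$ reaches $w$ while staying in $D_u$ from time 1 on. Let $r(w,u)$ be the probability that the first state outside $D_u$ on the walk from $w$ is $u$.

**LEMMA 8.** *For every $w$, $\ \sum_{u:\,w\in D_u}r(w,u)\,\alpha(u,w)\le\ln(1/\epsilon)$.*

PROOF. Weight each closed walk from $w$ by the product of its $Q$-probabilities. Call $u\ne w$ a *base* of the closed walk if it visits $u$ exactly once and otherwise stays in $D_u$. There is at most one base, since two nodes cannot lie in each other's sets $D$.

The product $r(w,u)\alpha(u,w)$ is the weight of the closed walks that have base $u$ in their last excursion from $w$. All closed walks with $j$ excursions together have weight $(1-A_w)^j$. Cyclically permuting the excursions preserves both the weight and the base. So those with a base in the last excursion have weight at most $(1-A_w)^j/j$. The sum over $j$ is $\ln(1/A_w)$. □

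Fix $\kappa$. For each time $i$ with $X_i=u\in U$, let $\sigma_i$ be the first later time at which the walk is outside $D_u^\kappa$. Let $Z_i=1$ if the edge picked at time $i$ is marked and $X_{\sigma_i}\ne u$, and let $Z_i=0$ otherwise. Put
$$p_u=E_uZ_0,\qquad Y=\sum_{i:\,X_i\in U}(Z_i-p_{X_i}).$$
Write $\mathbf E=\sum_{y\in V}E_y$, so that $\mathbf E[\text{number of visits to }u]=\mu_u$. Write $\mu(U)=\sum_{u\in U}\mu_u$, and let $\mathcal F_i$ be the history up to the arrival at $X_i$.

**LEMMA 9.** *Let $U$ have a $\theta$-marking, and suppose that $\mu$ varies by at most a factor 2 on $U$. Then for some $\kappa\in[1/2,1]$,*
$$\mathbf EY^2=O\big(\theta\,\mu(U)\ln^2(1/\epsilon)\big).$$

PROOF. By (4), every state $y\ne u$ outside $D_u^\kappa$ has $q(y,u)\ge A_u/3$. So (3) gives $p_u\le3\theta$, and the diagonal terms of $\mathbf EY^2$ total at most $3\theta\mu(U)$.

Now take $i<j$ with $X_i=u$ and $X_j=w$ in $U$, and condition on $\mathcal F_j$. Call the pair *open* if the edge picked at time $i$ is marked and $\sigma_i>j$. If the pair is not open, then $Z_i$ is known and the cross term has mean zero. If it is open, then $w\in D_u^\kappa$, that is, $\kappa>\kappa_0:=q(w,u)/q(u,w)$.

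*The number of open pairs.* Starting from $w\in D_u$, the expected number of visits to $w$ before hitting $u$ is
$$\Gamma(w,w)\big[1-(1-q(w,u))(1-q(u,w))\big]\le 2q(u,w)/A_w .$$
So for every $\kappa$, the expected number of open pairs at $(u,w)$, under $\mathbf E$, is at most
$$2\mu_u\,\alpha(u,w)\,q(u,w)/A_w. \tag{5}$$

*The contribution of an open pair.* Restart the clock at $w$. Let $H$ be the event that the first state outside $D_u^\kappa$ is $u$. This is the event $Z_i=0$, and $\Pr[H]\le r(w,u)$. The conditional cross term equals
$$\Pr[H]\,p_w-\Pr[H,Z_0=1].$$
Let $J$ be the event that the walk returns to $w$ before leaving $D_u^\kappa$. On $J$, the value of $Z_0$ is known at the time of return. Hence $\Pr[H,Z_0=1]\ge\Pr[J,Z_0=1]\Pr[H]$, and the cross term is at most
$$r(w,u)\Pr\nolimits_w[W\cap J^c].$$

On $J^c$, the walk reaches a state $y\notin D_u^\kappa$ before returning to $w$. If $y\in V$, then (4) gives
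$$q(y,w)+q(w,u)\ \ge\ q(y,u)\ \ge\ \kappa\, q(u,y)\ \ge\ \kappa\, q(u,w)-q(y,w).$$
Thus $q(y,w)\ge(\kappa-\kappa_0)q(u,w)/2$, and this also holds for $y=\dagger$. By (3), the cross term is at most
$$r(w,u)\min\Big(1,\frac{\zeta}{\kappa-\kappa_0}\Big),\qquad\text{where }\ \zeta=\frac{2\theta A_w}{q(u,w)}\ge\epsilon^2. \tag{6}$$

*Averaging.* Choose $\kappa$ uniformly in $[1/2,1]$, and count the minimum in (6) as zero when $\kappa\le\kappa_0$. Its mean is at most
$$2\int_0^1\min(1,\zeta/s)\,ds=O(\zeta\ln(1/\epsilon)).$$
On multiplying by (5), the factors $q(u,w)/A_w$ cancel. So the average over $\kappa$ of the sum of all cross terms is at most
$$O(\theta\ln(1/\epsilon))\sum_{w\in U}\ \sum_{u\in U:\,w\in D_u}\mu_u\,\alpha(u,w)\,r(w,u).$$
Now use $\mu_u\le2\mu_w$ and Lemma 8. □

### 3.2 From Escapes to Influences

**LEMMA 10.** *Let $U$ be any set with a $\theta$-marking. Fix a node $z$, and let $f=\Gamma(\cdot,z)$ with $f(\dagger)=0$. Then*
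$$\sum_{u\in U}\mu_u\,E_u[f(u)-f(X_1);W]\le\widetilde O\bigg(\mu_z+\Big(\theta\mu_z\sum_{u\in U}\mu_uf(u)\Big)^{1/2}\bigg).$$

PROOF. Nodes with $f(u)\le\epsilon/n$ contribute at most $1\le\mu_z$. Split the others into $O(\ln^2(n/\epsilon))$ classes, on each of which $\mu$ varies by at most a factor 2 and $\lambda/2<f\le\lambda$ for some $\lambda$. It suffices to treat one class, which we again call $U$.

Let $g=\min(f,\lambda)$. Replacing $f$ by $g$ can only increase the left side. Since $Qf\le f$, the function $s=g-Qg$ is nonnegative. Also $g=\Gamma s$, so
$$\sum_v\mu_vs(v)=\sum_vg(v)\le\mu_z .$$
Put $s(\dagger)=0$ and $S=\sum_{i\ge0}s(X_i)$. Then
$$\mathbf ES^2\le2\sum_v\mu_vs(v)g(v)\le2\lambda\mu_z .$$

Consider the martingale $S_i=E[S\mid\mathcal F_i]=\sum_{j<i}s(X_j)+g(X_i)$. Take $\kappa$ from Lemma 9, and suppose $X_i=u\in U$. Let $W_i$ be the event that the edge picked at time $i$ is marked. If $W_i$ occurs but $Z_i=0$, then $X_{\sigma_i}=u$, and so $S_{\sigma_i}\ge S_i$. By optional stopping,
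$$\begin{aligned}E[(Z_i-p_u)S\mid\mathcal F_i]&=E[Z_i(S_{\sigma_i}-S_i)\mid\mathcal F_i]\\&\le E[1_{W_i}(S_{\sigma_i}-S_i)\mid\mathcal F_i]\\&=E[1_{W_i}(S_{i+1}-S_i)\mid\mathcal F_i]\\&\le s(u)-E_u[g(u)-g(X_1);W].\end{aligned}$$
Summing over $i$ and over starting nodes gives
$$\sum_{u\in U}\mu_uE_u[g(u)-g(X_1);W]\le\mu_z-\mathbf E[YS]\le\mu_z+(\mathbf EY^2\cdot\mathbf ES^2)^{1/2}.$$
The lemma follows from Lemma 9 and $\lambda\mu(U)\le2\sum_{u\in U}\mu_uf(u)$. □

We will apply this lemma for every $z$, with a subset of $U$ and a marking that may depend on $z$. By Cauchy–Schwarz and $\sum_z\Gamma(u,z)=1/\epsilon$, the right sides sum to
$$\widetilde O\Big(\frac n\epsilon+\frac{\sqrt{\theta\, n\,\mu(U)}}\epsilon\Big). \tag{7}$$

PROOF OF PROPOSITION 5. The vectors $\mu$ and $\mu^{-e}$ have the same sum, so $\|\mu-\mu^{-e}\|_1=2\sum_z(\mu_z-\mu_z^{-e})^+$. Let $e=(u,v)$ and $f=\Gamma(\cdot,z)$. The identity $\mu-\mu^{-e}=\mu^{-e}(Q-Q^{-e})\Gamma$ reads
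$$\mu_z-\mu_z^{-e}=\mu_u^{-e}\big(Qf(u)-Q^{-e}f(u)\big). \tag{8}$$

*Case 1: $e$ is not pivotal.* Then $d_u\ge2$, and (2) and (8) give
$$(\mu_z-\mu_z^{-e})^+\le\frac{2\mu_u}{d_u}\big((1-\epsilon)f(v)-Qf(u)\big)^+ .$$
The numbers $(1-\epsilon)f(v)-Qf(u)$ sum to zero over the edges leaving $u$. Mark the edges on which they are negative. Any marking is a 1-marking. Since $Qf\le f$, the displayed bounds at $u$ sum to at most $2\mu_uE_u[f(u)-f(X_1);W]$. By (7) with $U=V$, this case contributes $\widetilde O(n\epsilon^{-3/2})$.

*Case 2: $e$ is pivotal and $\theta_e>\sqrt\epsilon$.* Again $d_u\ge2$. Split these edges into $O(\ln(1/\epsilon))$ classes with $\theta/2<\theta_e\le\theta$, and let $U$ be the set of tails of one class. At each $u\in U$, mark all edges except the pivotal one. This is a $\theta$-marking. By (2), (8) and $Qf\le f$,
$$\mu_z-\mu_z^{-e}\le\frac{\mu_u}{\theta_e}\,E_u[f(u)-f(X_1);W].$$
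For each $z$, apply Lemma 10 to the nodes where the right side is positive. Equation (2) gives $\mu(U)\le2\theta B(G)$. So by (7), the class contributes
$$\widetilde O\Big(\frac n{\epsilon\theta}+\frac{\sqrt{nB(G)}}\epsilon\Big)=\widetilde O\Big(\frac1{\sqrt\epsilon}\Big(\frac n\epsilon+B(G)\Big)\Big).$$

*Case 3: $e$ is pivotal and $\theta_e\le\sqrt\epsilon$.* The walks with and without $e$ can be coupled until their first visit to $u$. Hence
$$\|\mu-\mu^{-e}\|_1\le2\nu_u/\epsilon=2A_u^{-e}\mu_u^{-e}/\epsilon .$$
If $d_u\ge2$, then $A_u^{-e}\le2\sqrt\epsilon$ by (2). If $d_u=1$, then $A_u^{-e}=\epsilon$. So this case contributes at most $4B(G)/\sqrt\epsilon$. □

REMARK 1. The proof of Theorem 6 also works when $1+n$ walks start at a chosen seed and one walk starts at every other node. Subtracting the two vectors $\mu$ shows that Theorem 6 holds for personalized PageRank from any fixed seed.

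## 4. A MATCHING LOWER BOUND

We tell the algorithm the tail of every arriving edge for free, and allow it unlimited computation. It pays one unit to *read* the head of an edge that has arrived. Both Algorithm 1 and the algorithm of [3] fit this model, with the number of reads bounded by their work.

**THEOREM 11.** *There is a constant $\delta_0>0$ with the following property. Let $\delta\le\delta_0$ and $n\ge(\epsilon\delta)^{-7}$. Suppose that on every $n$-node graph in random order, an algorithm keeps all estimates within relative error $\delta$ at all times with probability at least $2/3$. Then on some graph its expected number of reads is*
$$\Omega\Big(\frac{n}{\delta^2\epsilon^{3/2}\ln n}\Big).$$

The graph sends a constant fraction of all walks to one region at a time. The region changes about $\epsilon^{-1/2}$ times, and each new region must be examined afresh.

PROOF. Choose a large constant $C_1$, then small constants $c_1$ and $\gamma$, and finally a small $\delta_0$. Put
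$$\Delta=\lceil C_1\ln n\rceil,\quad k=\Big\lfloor\frac{c_1}{\Delta\sqrt\epsilon}\Big\rfloor,\quad K=2^{13}k\Delta^2,\quad \ell=\lfloor1/\epsilon\rfloor,\quad \omega=\lceil\gamma\sqrt n/\delta\rceil .$$
Assume for now that $k\ge1$. Write $I\Rightarrow J$ for the bundle of all edges from $I$ to $J$.

*The graph.* There are $k$ levels of $k^2$ *gates* each, followed by one level of $k^2$ *regions*. Every gate and every region has an entrance $I$ of $\Delta$ nodes.

Each gate chooses entrances $I_{\rm on}$ and $I_{\rm off}$ in the next level, independently and uniformly. It also contains a set $J$ of $K\Delta$ nodes and a node $u$. Its edges are
$$I\Rightarrow J,\qquad I\Rightarrow I_{\rm off},\qquad J\Rightarrow I,\qquad J\Rightarrow\{u\},\qquad\{u\}\Rightarrow I,$$
together with a single *switch* edge from $u$ to a node of $I_{\rm on}$.

A region consists of $I\Rightarrow L_0\Rightarrow\dots\Rightarrow L_\ell$, where $|L_i|=\omega$, and a node $z$ with no outgoing edge. Gates and regions use $O(\epsilon^{-2}\sqrt n/\delta)\le n/2$ nodes. All remaining nodes are *sources*, with edges to the whole entrance of one fixed gate in the first level. This is the *base graph*.

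In the actual graph, each edge between layers is independently *redirected* to the node $z$ of its region, with probability $1/(n\ell)$. Parallel edges arise with probability at most $\omega^3/n^2\le0.01$.

Generate the order by giving the edges independent uniform arrival times in $[0,1]$. Call the base graph together with these times the *environment*. Redirection changes neither tails nor arrival times.

*Many regions are selected.* Consider the times $\tau_i=1/4+i/(2k)$ for $1\le i\le k$. The *route* at $\tau_i$ starts at the fixed gate. From each gate it goes to $I_{\rm on}$ if the switch has arrived, and to $I_{\rm off}$ otherwise. It *selects* the region where it ends.

The routes at $\tau_i$ and $\tau_j$ agree until they meet a switch that arrives between these two times. They meet none with probability at most $e^{-|i-j|/2}$. If they do meet one, they come together again with probability at most $k\cdot k^{-2}$. So the expected number of ordered pairs $(i,j)$ selecting the same region is at most $6k$. By the Markov and Cauchy–Schwarz inequalities, at least $k/120$ distinct regions are selected with probability at least $0.95$.

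By Chernoff bounds, the following also hold at time $1/4$ with probability at least $1-1/n$:

- In every bundle into a set of at least $\Delta$ nodes, each tail has at least $1/8$ of its edges.
- In every gate, each node of $I$ has at least $|J|/32$ two-step paths to $u$.

Call the environment *good* if these hold and at least $k/120$ regions are selected. This has probability at least $0.9$. Fix a good environment.

*Walks follow the route.* Consider a time $\tau_i$, and ignore resets for the moment. From the entrance of a gate, a walk returns to that entrance or leaves the gate within three steps. In each such round it leaves for $I_{\rm off}$ with probability between $1/(16K)$ and $8/K$. If the switch is present, the walk takes it with probability at least $1/(256\Delta^2)$ per round.

So at each gate the walk departs from the route with probability at most $2048\Delta^2/K=1/(4k)$, and it spends at most $48K$ steps there in expectation. The probability of a reset inside the gates is at most $48kK\epsilon\le1/4$. Hence a walk from a source reaches the selected region with probability at least $1/4$.

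Start one walk at every node of the base graph at time $\tau_i$. For a layer edge $e$ of the selected region, let $\varphi_e$ be the expected number of walks that traverse it. Every outdegree in the region before $L_\ell$ is at least $\omega/8$, and $(1-\epsilon)^{\ell+1}\ge1/8$. Therefore
$$\varphi_e\le72n/\omega^2,\qquad n\ell/64\le\sum_e\varphi_e\le n\ell. \tag{9}$$

*Each selected region must be read.* Let $F$ be its set of redirected edges, and let $\Sigma=\sum_{e\in F}\varphi_e$. Then $n\pi_z-1$ is the expected number of base graph walks that use an edge of $F$. By inclusion–exclusion, it lies between $(1-8|F|/\omega)\Sigma$ and $\Sigma$.

We have $E\Sigma\le1$ and $E|F|=\omega^2/n$. So with probability at least $0.98$, both $\Sigma\le100$ and $8|F|/\omega\le\delta$ hold. In that case a correct estimate of $\pi_z$ determines $\Sigma$ to within $O(\delta)$.

Suppose that by time $\tau_i$ the algorithm has read fewer than $\ell\omega^2/10^4$ layer edges of this region. Condition on its coins and on everything it has read. The unread edges are still redirected independently, and by (9) their values $\varphi_e$ sum to at least $n\ell/128$. By Cauchy–Schwarz, the conditional variance of $\Sigma$ is
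$$\sigma^2\ge\frac1{2n\ell}\cdot\frac{(n\ell/128)^2}{\ell\omega^2}=\Omega(\delta^2/\gamma^2).$$

By the Berry–Esseen theorem, a sum of independent variables in $[0,a]$ with variance $\sigma^2$ falls in any given interval of length $s$ with probability $O((s+a)/\sigma)$. Here $s=O(\delta)$ and $a=O(\delta^2/\gamma^2)$, so this probability is $O(\gamma+\delta/\gamma)\le0.01$. Thus, for each selected region, the probability of being correct with so few reads is at most $0.03$.

With probability at least $0.55$, the environment is good, the graph has no parallel edges, and the algorithm is correct. So the expected number of reads, counted only on graphs without parallel edges, is at least
$$(0.55-0.03)\cdot\frac k{120}\cdot\frac{\ell\omega^2}{10^4}=\Omega\Big(\frac n{\delta^2\epsilon^{3/2}\ln n}\Big).$$
Some fixed graph attains this bound.

If $k=0$, connect the sources directly to a single region. The same argument gives $\Omega(n/(\delta^2\epsilon))$ reads. This suffices, because then $\epsilon^{-1/2}=O(\ln n)$. □

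REMARK 2. In a good environment, each selected region holds PageRank at least $1/8$ when it is selected. All regions together hold at most 1 initially. Hence $\sum_t\|\pi^t-\pi^{t-1}\|_1\ge k/960-1$, so the exponent in Theorem 6 is also optimal.

## APPENDIX

## A. PROOF OF THEOREM 1

We use Freedman's inequality [9]. Suppose a martingale has increments bounded in absolute value by $a$, and its conditional variances sum to at most $v$. Then it ever moves $s$ or more from its initial value with probability at most $2\exp(-s^2/(2v+2as))$.

*Comparison.* If $b(k)\ge b(k')$ coordinatewise, then $k\le k'$. To see this, sum the inequalities over $S=\{v:k_v>k'_v\}$. Exactly $\sum_{v\in S}(k_v-k'_v)$ segments are used by $k$ and not by $k'$, so
$$\sum_{v\in S}(k_v-k'_v)\le c\sum_{v\in S}(k_v-k'_v).$$
Since $c<1$, the set $S$ is empty.

*Two reference vectors.* Let $b^\pm=b\pm\eta R/2$. Start from $k=0$ and, as long as some $b_v^\pm\ge1$, increase $k_v$ by one at the first such node. The balances $b^\pm$ stay nonnegative, and their sum drops by $1-c$ at each step. So the process ends at a vector $k^\pm$ with $0\le b^\pm(k^\pm)<1$.

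Since $\eta R\ge4$, we have $b(k^+)<-1$ and $b(k^-)>1$. By comparison, every balanced $k$ satisfies $k^-\le k\le k^+$.

*Concentration of the reference vectors.* Fix $z$, and let $h$ be column $z$ of $(I-cM)^{-1}$. Then $h=1_z+cMh\ge0$, and (1) gives $\sum_vh(v)=x_z/R$. During either process, consider
$$\Phi=k_z+\sum_vb_v^\pm(k)h(v),$$
which starts at $(1\pm\eta/2)x_z$. An increment at $v$ reveals a new endpoint $y$ with law $M(v,\cdot)$, and changes $\Phi$ by $c(h(y)-Mh(v))$. So $\Phi$ is a martingale with increments bounded by $x_z/R$. The conditional variance of this increment is
$$\sigma_v^2=c^2M(h^2)(v)-(h(v)-1_{v=z})^2 .$$
Since $c^2xM\le x$, we get
$$\sum_vx_v\sigma_v^2\le2x_zh(z)\le2x_z^2/R .$$

Stop the process if some $k_v$ is about to exceed $2x_v$. The conditional variances then sum to at most $4x_z^2/R$. By Freedman's inequality and a union bound, except with probability $O(ne^{-\Omega(\eta^2R)})$, the martingale for every $z$ stays within $\eta x_z/4$ of its initial value.

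On this event $k_z\le\Phi\le(1+\eta)x_z\le2x_z-1$ throughout, so the process is never stopped early. At its end, $\Phi-x_z/R\le k_z\le\Phi$. Hence $k^+\le(1+\eta)x$ and $k^-\ge(1-\eta)x$, which proves the first claim.

*The estimates.* Every admissible $N$ now lies between the deterministic vectors $\lceil(1-\eta)x\rceil$ and $\lfloor(1+6\eta)x\rfloor$. Take either vector as $N$. The number of active segments that visit $z$ is a sum of independent indicators, with mean at least $N_z\ge R/2$. Given which segments visit $z$, their numbers of visits are independent geometric variables with a common parameter.

A sum of independent indicators with mean $j$, or a sum of $j$ such geometric variables, is within a factor $1\pm\eta/3$ of its mean except with probability $2e^{-\Omega(\eta^2j)}$ [11, 15]. So the total number of visits to $z$ is within a factor $1\pm\eta$ of its mean, except with probability $O(e^{-\Omega(\eta^2R)})$. By (1) and monotonicity in $N$,
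$$(1-\eta)^2\pi_z\le\widetilde\pi_z\le(1+\eta)(1+6\eta)\pi_z\le(1+8\eta)\pi_z .$$
A union bound over $z$ completes the proof. □
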